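\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\smallbreak}
\newcommand{\cT}{{\cal T}}
\newcommand{\cD}{{\cal D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\title{{\bf Exploration of Terrains with Obstacles\\ without Prior Knowledge and with Optimal Constants}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point robot must see every point of an unknown polygonal terrain of area $A$ and total perimeter $P$, containing $k$ obstacles. For vision of range 1, Czyzowicz, Ilcinkas, Labourel and Pelc obtained trajectories of length $O(P+A+\sqrt{Ak})$ when $A$ or $k$ is given, and asked whether this is possible when nothing is given. We show that it is, and we attain the best possible coefficient of each of the three terms.

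For range 1, our algorithm has cost $\max\{A/2,P\}+O(\min\{A,P\}+\min\{k+1,\sqrt{A(k+1)}\})$. For unlimited vision it has cost $P+O(\sqrt{A(k+1)})$, which improves the earlier bound $O(P+D\sqrt k)$ for terrains of diameter $D$. In both cases the leading term and the order of the remainder are worst-case optimal for every feasible triple $(A,P,k)$, even for a robot holding a map. When $\sqrt{Ak}$ is the dominant term, the same algorithm has the optimal cost $(\beta+o(1))\sqrt{Ak}$, where $\beta$ is the worst-case traveling salesman constant of the unit square.

\medskip
\noindent{\bf keywords:} mobile robot, on-line exploration, polygon, obstacle, medial axis.
\end{abstract}

\section{Introduction}

{\bf The background and the problem.}
A robot inspecting an unfamiliar site has to sweep open space, follow walls, and travel between obstacles. We ask how much distance each of these tasks requires, and whether the lack of a map makes them more expensive.

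We use the model of \cite{CILP}. A \emph{terrain} $\cT$ is a closed polygon with $k\ge0$ polygonal holes, called obstacles. Its boundary $\partial\cT$ consists of disjoint simple closed curves $\Gamma_0,\dots,\Gamma_k$ of total length $P$, where $\Gamma_0$ is the outer curve. Its area, without the obstacles, is $A$. The robot is a point that starts at some $s\in\cT$ and moves along a polygonal line in $\cT$. From $p$ it \emph{sees} $q$ if the segment $pq$ lies in $\cT$ and $|pq|\le r$. Here $r=\infty$ (\emph{unlimited vision}) or $r=1$ (\emph{limited vision}). The robot perceives which of the seen points are on $\partial\cT$, and it remembers its trajectory and all its observations. It \emph{explores} $\cT$ if it sees every point of $\cT$. The \emph{cost} is the length of the trajectory; computation is free. All our algorithms are deterministic, receive no information about $\cT$, and return to $s$.

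By the isoperimetric inequality, $P>2\sqrt{\pi A}$. We call a triple $(A,P,k)$ with $A>0$ satisfying this inequality \emph{feasible}. Let $W_r(A,P,k)$ be the supremum, over terrains with these parameters and over starting points, of the length of a shortest exploring trajectory. This trajectory is chosen with full knowledge of the terrain and need not return to $s$. All constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and no parameter is assumed to be large.

{\bf Our results.}
For unlimited vision we give an algorithm that walks along each boundary curve exactly once and has cost at most $P+53\sqrt{A(k+1)}$. We also prove that $W_\infty(A,P,k)\ge P+\frac16\sqrt{A(k+1)}$.

For limited vision, put
\[ \Delta=\min\{A,P\}+\min\{k+1,\sqrt{A(k+1)}\}. \]
We give an algorithm of cost $\max\{A/2,P\}+O(\Delta)$, and prove that $W_1(A,P,k)\ge\max\{A/2,P\}+\Omega(\Delta)$. In particular, cost $O(P+A+\sqrt{Ak})$ is achievable in arbitrary terrains without prior knowledge. This solves the main open problem of \cite{CILP}.

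Finally, we refine both algorithms so that they keep these asymptotic bounds and also have cost at most
\[ \beta Y+O(X+X^{1/5}Y^{4/5}),\qquad\text{where } X=P+A/r \text{ and } Y=\sqrt{Ak}. \]
The coefficient $\beta$, defined in Section~\ref{s:many}, cannot be lowered. Consequently, whenever one of $A/r$, $P$, $\sqrt{A(k+1)}$ dominates the other two, the worst-case cost without a map is $1+o(1)$ times the worst-case cost with a map. When the two largest terms are comparable, we determine the cost only up to a constant factor.

{\bf Related work.}
The closest work is \cite{CILP}. For unlimited vision it proves the bound $O(P+D\sqrt k)$, where $D$ is the diameter of $\cT$. Note that $\sqrt A\le D$, and that $D/\sqrt A$ may be arbitrarily large. For limited vision it proves the bound $O(P+A+\sqrt{Ak})$ if $A$ is known, or $k$ is known, or the terrain is fat. Otherwise it loses a factor $O(\min\{\log A,\log k\})$. We know of no later improvement of these bounds. Our lower bounds combine and sharpen the constructions of \cite{CILP}, which use narrow corridors and tiny obstacles hiding a point.

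Most other work concerns competitive ratios. No constant ratio is possible for exploration among obstacles \cite{AKS}. Kalyanasundaram and Pruhs \cite{KP} obtained a constant ratio for exploring planar graphs and for a geometric problem in which every object must be circumnavigated; see \cite{BCZ} for general graphs. Such algorithms lose a constant factor on the whole trajectory, and we do not use them. For terrains made of grid cells, Gabriely and Rimon \cite{GR} and Icking et al.\ \cite{IKKL} obtained bounds with the optimal coefficient of the area. From \cite{GR} we borrow the idea of backtracking in a lane parallel to the outgoing one.

Navigation by an incrementally built Voronoi diagram appears in \cite{RSI}. Our robot draws such a diagram while staying at the walls, and leaves a wall only when the drawing closes a cycle, in the spirit of Tr\'emaux's rule for mazes. Section~\ref{s:many} uses the classical method of partitioning and patching tours \cite{BHH,Karp}.

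\section{Unlimited vision}\label{s:unl}

Let $\cT^\circ$ be the interior of $\cT$, and let $O_i$ be the component of $\bbR^2\setminus\cT$ bounded by $\Gamma_i$. For $x\in\cT$, let $d(x)=\dist(x,\partial\cT)$ and let $\cD(x)$ be the closed disc with center $x$ and radius $d(x)$. The points of $\cD(x)\cap\partial\cT$ are the \emph{contacts} of $x$. The \emph{inradius} of $\cT$ is $\max_x d(x)$.

The \emph{medial axis} $M$ consists of the convex corners of $\cT$ and the points of $\cT^\circ$ with at least two contacts. A robot following a boundary curve carries the inward normal direction, which it rotates continuously at reflex corners. Its \emph{shadow} is the center of the largest disc in $\cT$ that passes through the robot and has its center in this direction. At a convex corner the shadow is the corner itself. We use two standard properties of polygonal domains \cite{CCM,SN}.
\begin{itemize}
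\item $M$ is a finite plane graph with straight and parabolic edges, and the convex corners are leaves.
\item During a full circuit of $\Gamma_i$, the shadow follows a closed walk in this graph. It passes through every point of $M$ that has a contact on $\Gamma_i$.
\end{itemize}

The robot maintains a set $U\subseteq M$, initially empty. The components of $\bbR^2\setminus U$ are called \emph{faces}. It also maintains a set of points of $\partial\cT\setminus M$, called \emph{anchors}. Anchors will lie in distinct faces, which certifies that they lie on distinct curves.

The robot first walks from $s$ to a contact $p_0$ of $s$. It declares a seen point in the interior of an edge containing $p_0$ to be the first anchor, calls {\tt Shadow}$(p_0)$, and returns to $s$.

\begin{quote}
{\bf Algorithm} {\tt Shadow}(boundary point $p_0$)

Make one circuit of the boundary curve from $p_0$, adding the trace of the shadow to $U$. Whenever this increases the number of faces, interrupt the circuit for the following \emph{survey}. Let $p$ be the current position, $x$ its shadow, $\rho=d(x)$, and $B$ the closed disc with center $x$ and radius $\rho/3$.
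\begin{enumerate}
\item Walk to $x$, add $M\cap B$ to $U$, and walk back to $p$.
\item In every face without an anchor, choose as its anchor a contact of a point of $B$.
\item Make a closed tour of length at most $11\rho$ from $p$ through these new anchors. At each new anchor $q$, call {\tt Shadow}$(q)$.
\end{enumerate}
\end{quote}

Apart from following walls, the algorithm needs only the following ability.
\begin{quote}
(S) The robot knows all discs in the terrain that contain its position, and knows which of their points lie on the boundary of the terrain.
\end{quote}
Discs are convex, so (S) holds if the range of vision is at least three times the inradius. Clearly (S) determines the shadow. For $z\in B$ we have $d(z)\ge2\rho/3>|zx|$, so $x$ is interior to $\cD(z)$. Hence at $x$ the robot learns the contacts of all points of $B$, and thus $M\cap B$. The next lemmas justify steps 2 and 3.

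\begin{lemma}\label{l:contact}
If $z\in\cT^\circ$ is on the boundary of a face $\Phi$, then some contact of $z$ lies in $\Phi$.
\end{lemma}
\begin{proof}
Take points $y_n\in\Phi\cap\cT^\circ$ tending to $z$, and contacts $q_n$ of $y_n$. An inner point of the segment $y_nq_n$ has $q_n$ as its only contact, and a contact of a point of $\cT^\circ$ is never a convex corner. So this segment misses $U$, and $q_n\in\Phi$. A subsequence of $(q_n)$ tends to a contact $q$ of $z$. Since $q$ lies in the closure of $\Phi$ and not in $U$, it lies in $\Phi$.
\end{proof}

\begin{lemma}\label{l:anchors}
Step 2 can always be executed, and it creates at least one anchor. After it, every face contains exactly one anchor. Each boundary curve receives at most one anchor, and there are at most $k$ surveys.
\end{lemma}
\begin{proof}
Initially there is one face and one anchor. The set $U$ is always a finite union of closed arcs and points, so it is a subgraph of a subdivision of $M$. The shadow splits a face only by completing a new edge of this subdivision that closes a cycle. Its position $x$ is then not a leaf, so $x\in\cT^\circ$. The face splits into two faces, both with $x$ on their boundary. Exactly one of them, say $\Phi_0$, has no anchor.

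Let $\Phi'$ be a face without an anchor after step 1, and let $\Phi\supseteq\Phi'$ be the face containing it just before that step. If $\Phi'=\Phi$, then $\Phi'=\Phi_0$ and $x\in\partial\Phi'$. Otherwise $\partial\Phi'$ meets the connected set $\Phi$, necessarily at a point just added to $U$. In both cases $\partial\Phi'$ meets $B$, and Lemma~\ref{l:contact} provides the anchor. At least one new anchor is placed in $\Phi_0$.

The set $O_i\cup(\Gamma_i\setminus M)$ is connected and misses $U$, so it contains at most one anchor. The last claim follows.
\end{proof}

\begin{lemma}\label{l:tour}
The tour in step 3 exists and can be found by the robot.
\end{lemma}
\begin{proof}
Let $V$ be the union of $\cD(x)$ and, for each new anchor, one disc $\cD(z)$ with $z\in B$ that touches it. Since $V\subseteq\cT$, the point $p$ and the new anchors lie on $\partial V$. Use polar coordinates at $x$. If $z$ has coordinates $(b,\theta_0)$, then $\partial\cD(z)$ is the graph of
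\[ g(\theta)=b\cos(\theta-\theta_0)+\sqrt{d(z)^2-b^2\sin^2(\theta-\theta_0)}. \]
From $b\le\rho/3$ and $2\rho/3\le d(z)\le4\rho/3$ we get $g\le5\rho/3$ and $|g'|\le b+b^2/(2\sqrt{d(z)^2-b^2})<\rho/2$. The curve $\partial V$ is the graph of the maximum of these functions, so its length is at most $2\pi\rho\sqrt{25/9+1/4}<11\rho$. Cut it into circular arcs, with $p$ and the new anchors among the endpoints, and replace each arc by its chord.
\end{proof}

\begin{lemma}\label{l:all}
Algorithm {\tt Shadow} makes exactly one circuit of each boundary curve and explores $\cT$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:anchors}, the algorithm terminates after one circuit of each anchored curve. Suppose that $\Gamma_j$ has no anchor at the end. The face containing $O_j$ has an anchor on some $\Gamma_i$ with $i\ne j$, so some path from $O_i$ to $O_j$ misses $U$. Along this path the function $\dist(y,O_i)-\min_{l\ne i}\dist(y,O_l)$ changes sign. A point where it vanishes lies in $\cT^\circ$ and has contacts on $\Gamma_i$ and on another curve. The shadow passed through this point during the circuit of $\Gamma_i$, a contradiction. Finally, every point of $\cT$ is seen from its contacts.
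\end{proof}

\begin{lemma}\label{l:pack}
If the inradius is at most $R$ and the robot has seen area $A^*$, then the $j$ surveys started so far have total cost at most $\min\{13Rj,\,52\sqrt{A^*j}\}$, not counting recursive calls.
\end{lemma}
\begin{proof}
A survey with parameters $x,\rho,B$ costs at most $13\rho$. Let $x',\rho'$ belong to a later survey. The shadow reached $x'$ along an edge that was not in $U$, at a time when $M\cap B\subseteq U$. Hence $|xx'|\ge\rho/3$, and $\rho'\le\rho+|xx'|\le4|xx'|$. Thus $\rho+\rho'\le7|xx'|$. The open discs with centers $x$ and radii $\rho/7$ are therefore disjoint, and they have been seen. So $\sum\rho^2\le49A^*/\pi$, and the Cauchy--Schwarz inequality gives $13\sum\rho\le91\sqrt{A^*j/\pi}\le52\sqrt{A^*j}$.
\end{proof}

The same proof bounds the total cost of the surveys made in several disjoint terrains. Since $d(s)\le\sqrt{A/\pi}$, the lemmas imply the following.

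\begin{theorem}\label{t:unl}
A robot with unlimited vision and no prior knowledge can explore any terrain at cost at most $P+52\sqrt{Ak}+2d(s)\le P+53\sqrt{A(k+1)}$.
\end{theorem}

All our lower bounds come from one construction. Given a feasible triple, let $S$ be a regular polygon of area $A$ and perimeter $P_S<P$, whose number of sides is divisible by 4. Then $P_S\le4\sqrt A$, and the interior of $S$ contains a square $S'$ of area $A/2$.

\begin{lemma}\label{l:lower}
Let $Z$ be a set of $k$ interior points of $S$, and let $s$ be another interior point. Let $\Lambda$ be the infimum of the lengths of curves in $S$ that start at $s$, contain $Z\cup\partial S$, and pass within distance $r$ of every point of $S$. Then $W_r(A,P,k)\ge P-P_S+\Lambda$.
\end{lemma}
\begin{proof}
Let $n\to\infty$, and let $\eta=o(n^{-2})$ be sufficiently small. Attach to $S$, perpendicularly to its sides, $n$ disjoint corridors of width $\eta$ and length $\ell=(P-P_S)/(2n)$, with gaps $o(1)$ between consecutive mouths. End each corridor with a hook of size $O(\eta)$, containing a point visible only from within the hook. At each point of $Z$ put a spiral obstacle of perimeter $O(\eta)$, surrounding a point visible only from its convex hull. After changing $\ell$ and then the scale by factors $1+o(1)$, the parameters are exactly $(A,P,k)$.

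An exploring trajectory reaches the end of every corridor, and comes back from all but at most one. Replace each excursion into a corridor by a segment in its mouth. No replacement adds length, and together they save at least $(2n-1)\ell-o(1)=P-P_S-o(1)$. The new curve passes within $o(1)$ of every point of $Z\cup\partial S$. It passes within $r+o(1)$ of every point of $S$, since a line of sight from a corridor crosses its mouth. By the Arzel\`a--Ascoli theorem and lower semicontinuity of length, these curves yield a limit curve as in the statement, of length at most $W_r(A,P,k)-P+P_S$.
\end{proof}

\begin{theorem}\label{t:lowunl}
For every feasible triple and both values of $r$, $W_r(A,P,k)\ge P+\frac16\sqrt{A(k+1)}$.
\end{theorem}
\begin{proof}
Divide $S'$ into $g^2$ equal squares, where $g=\lceil\sqrt{k+1}\,\rceil\le2\sqrt{k+1}$. Put the points of $Z\cup\{s\}$ at the centers of distinct squares. Inside each of these squares, the curve has length at least half the side. Hence $\Lambda\ge P_S+(k+1)\sqrt{A/2}/(2g)\ge P_S+\frac16\sqrt{A(k+1)}$.
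\end{proof}

\section{Limited vision}\label{s:lim}

Now $r=1$. We divide the terrain into a wide part, which is swept in lanes, and narrow parts, in which Algorithm {\tt Shadow} applies.

Let $a=1/40$. Tile the plane with horizontal rows of closed squares of side $a$, called \emph{bricks}, shifting every second row by half a side. Place the rows so that each horizontal line at integer height bisects a row. Bricks that meet share a segment, so every component of a finite union of bricks is a terrain.

A brick is \emph{deep} if the disc of radius $10a$ around its center lies in $\cT$. A robot within distance $10a$ of the center can tell whether the brick is deep. The \emph{core} $K\subset\cT^\circ$ is the union of the deep bricks. The closures of the components of $\cT\setminus K$ are disjoint terrains, called \emph{pieces}. Every point $y$ of a piece lies in a brick that is not deep, so $d(y)\le11a$. In particular, pieces have inradius at most $11a$.

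A \emph{border brick} is a brick within distance 1 both of $\partial\cT$ and of some brick contained in $\cT$. There are $O(N)$ border bricks, where
\[ N=\min\{A,P+k+1\}\le\min\{A,P\}+\min\{A,k+1\}\le\Delta. \]
Deep bricks meeting $\partial K$ are border bricks. Hence the perimeter $\per(K)$ and the number $h$ of curves of $\partial K$ are $O(N)$.

\begin{lemma}\label{l:sense}
The robot can maintain property (S) with respect to the piece in which it works, at additional cost $O(N)$ over all pieces.
\end{lemma}
\begin{proof}
At a point $y$ of a piece, the robot sees all discs in $\cT$ of radius at most $12a$ that contain $y$. To obtain (S), it only needs to know which bricks meeting these discs are deep. Whenever such a disc meets a brick of unknown status, the robot walks inside the disc to this brick and back. The disc then has diameter more than $9a$, so it contains a brick. The inspected brick is within $24a+11a<1$ of $\partial\cT$. It is therefore a border brick, and it is inspected only once.
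\end{proof}

Let $C$ be a component of $K$. A \emph{chord} is a maximal segment in $C$ on a horizontal line whose height is divisible by 4. Let $G_C$ be the plane graph formed by the chords, the boundary curves of $C$ that meet chords, and the outer curve of $C$. It is connected, because following a horizontal line, with detours around holes, leads to the outer curve.

For a chord $\sigma$, consider the rectangle of height 2 with bottom side $\sigma$. Intersect its interior with the interior of $C$, and take the component adjacent to $\sigma$. The outer boundary of this component consists of $\sigma$ and a path $\sigma'$ joining the ends of $\sigma$. The robot can follow $\sigma'$ knowing only the status of nearby bricks. Fix a constant $L_0$ such that every segment of length 4 meets fewer than $L_0$ bricks.

\begin{quote}
{\bf Procedure} {\tt Sweep}(component $C$, starting point in $C$)
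\begin{enumerate}
\item Descend vertically in $C$ until $G_C$ is reached. When blocked by a boundary curve, go around it, and if it is not in $G_C$, resume the descent from its lowest point. If a chord is reached, walk to its end.
\item Traverse $G_C$ depth first, each edge once in each direction, but replace the second traversal of each chord $\sigma$ by $\sigma'$.
\item Retrace step 1.
\end{enumerate}
\emph{Marking rule.} Whenever the robot is at a point $y$ with $d(y)\le1$ in an unmarked brick $b$ of $C$, it marks $b$. It then \emph{circles} (walks around) every brick reachable from $b$ by a chain of at most $L_0$ adjacent bricks of $C$, including $b$, and returns to $y$. The rule applies recursively during these walks.
\end{quote}

\begin{lemma}\label{l:sweep}
Procedure {\tt Sweep} sees all of $C$ and visits all of $\partial C$. Its total cost over all components of $K$ is at most $A/2+O(N)$.
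\end{lemma}
\begin{proof}
Marked bricks are border bricks, so the marking rule costs $O(N)$. Steps 1 and 3 cost $O(\per(C))$. The path $\sigma'$ consists of parts of $\partial C$ and of the vertical and top sides of its rectangle. The rectangles are disjoint, and there are $O(\per(C))$ of them. So, up to $O(\per(C))$, step 2 costs at most the length in $C$ of the horizontal lines at even heights. A vertical interval of length $\ell$ meets at most $\ell/2+1$ of these lines. Integrating over the maximal vertical intervals of $C$ bounds that length by $\area(C)/2+\per(C)/2$. This proves the cost bound.

If the robot visits a point $y\in\partial C$, then all bricks of $C$ containing $y$ are marked and circled, since $d(y)\le11a$. Hence it visits the entire boundary curve through $y$. Now let $z\in C$.

{\bf Case 1:} some point $x$ of a marked brick satisfies $|xz|\le4$.

The segment $xz$ meets $C$ in finitely many subsegments. The end of each and the beginning of the next lie on the same boundary curve. If a subsegment begins in a marked brick, all bricks of $C$ meeting it are circled. By the preceding observation, the next subsegment then begins in a marked brick too. By induction $z$ lies in a circled brick. So $z$ is seen, and it is visited if $z\in\partial C$.

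{\bf Case 2:} no marked brick is within distance 4 of $z$.

Then no visited point of $\partial C$ is within distance 4 of $z$. Let $w$ be any point of the plane with $|zw|\le1$, and let $v$ be a nearest point to $w$ at even height. Let $v_0=v$ if this height is divisible by 4, and otherwise let $v_0$ be the point 2 below $v$. The segment $v_0v$ is within distance 4 of $z$.

If $v_0\notin C$, then the curve bounding its component of $\bbR^2\setminus C$ belongs to $G_C$ and meets $zv_0$, which is impossible. So $v_0$ lies on a chord $\sigma$, and it is not an end of $\sigma$. If $v\ne v_0$, then the segment $v_0v$ meets $\sigma'$, either at $v$ or at a point of $\partial C$, and the latter is impossible. In either case the robot visits $v$. No brick is marked there, so $d(v)>1$. Hence $w$ lies in $\cT^\circ$ and is seen. As $w$ was arbitrary, $z$ is seen and $d(z)>1$, so $z\notin\partial C$.
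\end{proof}

Call the pieces and the components of $K$ \emph{regions}. Regions meet along the curves of $\partial K$. Each such curve separates the plane, so the adjacency graph of the regions is a tree.

\begin{quote}
{\bf Algorithm} {\tt Regions}

If $s\in K$, begin in the component containing $s$. Otherwise walk to a contact of $s$ and begin in the piece containing it. Run {\tt Sweep} in a component of $K$. Run {\tt Shadow} in a piece, treating it as a separate terrain. As soon as a curve of $\partial K$ has been entirely visited, other than the one by which the current region was entered, process the region on its other side recursively and then resume. At the end return to $s$.
\end{quote}

\begin{theorem}\label{t:lim}
With limited vision and no prior knowledge, Algorithm {\tt Regions} explores any terrain at cost at most $\max\{A/2,P\}+O(\Delta)$. In particular, its cost is $O(P+A+\sqrt{Ak})$.
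\end{theorem}
\begin{proof}
By Lemmas~\ref{l:all}, \ref{l:sense} and \ref{l:sweep}, every region is processed once and is explored. The first and last moves cost $O(\min\{1,\sqrt A\})$. The circuits in the pieces cost $P+\per(K)$. Thus everything except the surveys costs at most $A/2+P+O(\Delta)=\max\{A/2,P\}+O(\Delta)$.

There are at most $k+h$ surveys. By Lemma~\ref{l:pack} they cost $O(h)=O(N)$ if $k\le h$, and $O(\min\{k,\sqrt{Ak}\})$ otherwise. The last claim follows from $\sqrt A\le P$.
\end{proof}

\begin{theorem}\label{t:lowlim}
For every feasible triple, $W_1(A,P,k)\ge\max\{A/2,P\}+\Omega(\Delta)$.
\end{theorem}
\begin{proof}
We apply Lemma~\ref{l:lower}. Place $n=\min\{\lfloor k/324\rfloor,\lfloor\sqrt{A/2}\rfloor^2\}$ unit squares with disjoint interiors in $S'$. Let $g=\lfloor\sqrt{k/n}\rfloor\ge18$, or $g=18$ if $n=0$. Divide each unit square into $g^2$ equal squares and put their centers into $Z$. Place $s$ and the rest of $Z$ arbitrarily.

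A curve as in the lemma has length at least $g/2$ inside each unit square. Let $H$ be its length outside the unit squares and $\partial S$. The points of $S$ within distance 1 of these sets have area at most $P_S+9n$. Each remaining arc of the curve has an end on one of these sets, and a unit disc moving a distance $\ell$ covers new area at most $2\ell$. Hence $A\le P_S+9n+2H$. Since the curve has length at least $P_S+H+ng/2$,
\begin{equation}\label{e:low}
W_1(A,P,k)\ge P+(A-P_S)/2+ng/4 .
\end{equation}

Suppose that $P\ge A/2$. Theorem~\ref{t:lowunl} accounts for the second term of $\Delta$, and also for the first if $A<64$. If $A\ge64$, then $P_S\le A/2$, and (\ref{e:low}) gives $P+A/4$, which accounts for the first term.

Suppose that $P<A/2$. Feasibility gives $A>50$ and $P>25$, and (\ref{e:low}) gives $A/2+P/2+ng/4$. If $k<324$, then $\Delta=O(P)$. Otherwise $ng=\Omega(\sqrt{nk})=\Omega(\min\{k,\sqrt{Ak}\})$.
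\end{proof}

\section{Terrains with many obstacles}\label{s:many}

It remains to optimize the coefficient of $Y=\sqrt{Ak}$. We treat both values of $r$ together; recall that $X=P+A/r$. Let $\lambda(n)$ be the largest length of a shortest closed tour through at most $n$ points of the unit square. The limit $\beta=\lim\lambda(n)/\sqrt n$ exists \cite{SS}. Square grids show that $\beta\ge1$, and $\beta\le\sqrt2$ by \cite{Few}. The algorithm does not use the value of $\beta$. We need the following form of patching.

\begin{lemma}\label{l:patch}
Let $C$ be a terrain, and let $\omega$ be a closed polygonal walk meeting the closure of every component of $\bbR^2\setminus C$. Then some closed walk in $C$ contains $\partial C\cup(\omega\cap C)$ and has length at most $2\per(C)$ plus the length of $\omega$ in the interior of $C$.
\end{lemma}
\begin{proof}
List the maximal arcs of $\omega$ in the interior of $C$ in cyclic order. The end of each arc and the beginning of the next lie on the same boundary curve. So every curve carries an even number of arc ends, and by the hypothesis the arcs and $\partial C$ form a connected graph. Double every second interval between arc ends on each curve, and take an Euler tour.
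\end{proof}

Put scaled copies of a set attaining $\lambda(n)$ into $j\ge2$ squares of side $t$ with disjoint interiors. Applying Lemma~\ref{l:patch} to each square shows that every tour of all these points has length at least
\begin{equation}\label{e:copies}
jt\,(\lambda(n)-8).
\end{equation}
Taking $j=g^2$, $t=1/g$ and $g\to\infty$ gives $\lambda(n)\le\beta\sqrt n+8$ for all $n$.

The idea of the algorithm is to locate most obstacles from a coarse grid, and only then plan a tour through them. The robot maintains three nondecreasing counters: the seen area $A^*\le A$, the length $P^*\le P$ of the seen part of $\partial\cT$, and a number $k^*$ defined as follows. Remove the seen points of $\cT^\circ$ from the plane, and call the components of the remaining set \emph{islands}. Then $k^*$ is the number of bounded islands containing a seen point of $\partial\cT$. Each set $O_i\cup\Gamma_i$ lies in one island, so $k^*\le k$. Put $X^*=P^*+A^*/r$ and $Y^*=\sqrt{A^*k^*}$.

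The \emph{base algorithm} is that of Theorem~\ref{t:unl} if $r=\infty$, and that of Theorem~\ref{t:lim} if $r=1$. Let $\eps_0\le1/4$ be a positive absolute constant, chosen below.

\begin{quote}
{\bf Algorithm} {\tt Explore}

Run the base algorithm. Before each of its surveys, perform \emph{probes} as long as $X^*\le\eps_0^5Y^*$. If a probe succeeds, make the \emph{final tour} of Lemma~\ref{l:final}, retrace the moves of the base algorithm back to $s$, and stop.
\end{quote}

To define a probe, let $A_0,k_0,X_0,Y_0$ be the values of $A^*,k^*,X^*,Y^*$ at its start. We have $X_0>0$, hence $k_0\ge1$. Put
\[ \eps=(X_0/Y_0)^{1/5}\le\eps_0,\qquad F=\eps^{-1}\sqrt{A_0/k_0},\qquad f=\eps^2F . \]
Then
\begin{equation}\label{e:par}
A_0/F=k_0f=\eps Y_0,\qquad X_0/f=\eps^4k_0,\qquad k_0f^2=\eps^2A_0,\qquad F\le\eps^4r,
\end{equation}
where the last inequality uses $A_0/r\le X_0$. Draw a square grid of side $F$ with a vertex at the robot's position, and call its closed squares \emph{tiles}. Let $G$ consist of the parts of grid lines in $\cT$ and of the curves $\Gamma_i$ that meet the grid. Like $G_C$, it is a connected graph.

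In the probe, the robot traverses $G$ depth first and returns. It backtracks at once if the traversed part of $G$ reaches length $11\eps Y_0$. So the probe costs at most $22\eps Y_0$. It \emph{succeeds} if at its end $A^*\le2A_0$, $X^*\le2X_0$ and $k^*\le2k_0$. In the next two lemmas, bricks have side $f$, and the counters and the word ``seen'' refer to the end of the probe.

\begin{lemma}\label{l:probe}
After a successful probe, the robot can compute a compact set $E\supseteq G$ and a closed polygonal walk $\omega$ in the plane such that:
\begin{enumerate}
\item[(i)] every point of $\cT$ farther than $4f$ from $E$ lies in $\cT^\circ$ and has been seen;
\item[(ii)] only $O(k_0)$ bricks are within distance $4f$ of $E$, and $E$ misses the interior of every tile contained in $\cT^\circ$;
\item[(iii)] $\omega$ meets every component of $E$ and has length at most $\beta Y^*+O(\eps Y_0)$.
\end{enumerate}
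\end{lemma}
\begin{proof}
From each visited point of a horizontal grid line, draw upwards a half-open segment of length $F$. These segments are disjoint, and each is entirely seen or contains a seen boundary point. So the visited parts of horizontal grid lines have length at most $A^*/F+P^*$. The same holds for vertical lines. The traversed part of $G$ thus has length at most $2A^*/F+3P^*\le10\eps Y_0$, and hence it is all of $G$.

Let $\Sigma$ be the seen part of $\partial\cT$. We use the following fact.
\begin{quote}
$(*)$ If a segment in a tile $Q$ starts on $\partial Q$ and meets $\partial\cT$, then its first point on $\partial\cT$ is in $\Sigma$.
\end{quote}
Indeed, if the start is in $\cT$, then it was visited and it sees that point. Otherwise the start lies in some $O_i$, and that point lies on $\Gamma_i\subseteq G$.

Call a tile $Q$ \emph{bad} if $\Sigma\cap Q$ has length at least $f$, and \emph{good} otherwise. There are $O(X_0/f)=O(\eps^4k_0)$ bad tiles. Call a horizontal or vertical segment crossing $Q$ from side to side \emph{clear} if it misses $\partial\cT$. If $Q$ is good, then by $(*)$ both coordinate projections of $\partial\cT\cap Q$ have length less than $f$. So the union of its clear segments is connected and has area at least $F^2-f^2$.

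Call a point $w\in\Sigma$ \emph{remote} if it lies in no bad tile and is farther than $f$ from $G$. Every segment from $w$ to a grid line meets $G$, so $w$ is farther than $f$ from the boundary of its tile $Q$. Hence four clear segments of $Q$ enclose $w$ in a rectangle of diameter less than $3f$. The boundary of this rectangle meets $\cT$, because $\cT$ is connected and meets the grid. Therefore all clear segments of $Q$ lie in $\cT^\circ$, and they were seen from their ends. In particular, the island of $w$ has diameter less than $3f$.

Form a set $Z$ by choosing one remote point from each island that has any. Then $|Z|\le k^*$, and the number $n$ of tiles meeting $Z$ satisfies
\begin{equation}\label{e:tiles}
nF^2(1-\eps^4)\le A^* .
\end{equation}
Let $E$ be the union of $G$, $Z$ and the bad tiles. Every point of $\Sigma$ is within $3f$ of $E$.

A point $z$ as in (i) lies inside a good tile $Q$ and is farther than $f$ from $\Sigma$. So $\Sigma\cap Q$ subtends a total angle less than 1 at $z$, and some segment from $\partial Q$ to $z$ misses $\Sigma$. By $(*)$ this segment lies in $\cT^\circ$, and $z$ was seen from its start. This proves (i).

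For (ii), note that $G$ is connected and has length at most $10k_0f$, that $|Z|\le2k_0$, and that each bad tile contributes $O(\eps^{-4})$ bricks. The second claim of (ii) is immediate.

For (iii), note that every tile meeting $\cT$, and so every bad tile, meets $G$. Let $\omega$ traverse each edge of $G$ twice. In each tile $Q$ with $k_Q\ge1$ points of $Z$, add a shortest tour of these points, joined to $G$ by a doubled segment in $Q$. The total length is at most
\[ 20\eps Y_0+\sum_QF(\beta\sqrt{k_Q}+11)\le20\eps Y_0+\beta\sqrt{nF^2k^*}+11nF . \]
By (\ref{e:par}) and (\ref{e:tiles}), this is at most $\beta Y^*+O(\eps Y_0)$.
\end{proof}

\begin{lemma}\label{l:final}
After a successful probe we have $A=O(A_0)$, and the robot can complete the exploration by a closed tour of length at most
\[ P+\beta Y^*+c_1\eps\sqrt{A_0k}+O(\eps Y_0), \]
where the constant $c_1$ does not depend on $\eps_0$.
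\end{lemma}
\begin{proof}
Call the $O(k_0)$ bricks within distance $4f$ of $E$ \emph{dark}. Let $K'$ be the union of the other bricks that meet $\cT$. By (i), $K'$ lies in $\cT^\circ$ and has been seen, so the robot knows $K'$. Its boundary lies on dark bricks, so it has $O(k_0)$ curves of total length $O(k_0f)=O(\eps Y_0)$. Define pieces using $K'$ in place of $K$. Their total area is $O(k_0f^2)=O(\eps^2A_0)$. In particular, $A=O(A_0)$.

A disc in $\cT$ of radius $2F$ contains a tile lying in $\cT^\circ$. By (ii), the center of this tile is at distance at least $F/2\ge8f$ from $E$, so it is interior to $K'$. Thus the pieces have inradius at most $2F\le r/3$, and (S) holds in them at no cost.

Let $C$ be a component of $K'$, and let $O$ be a component of $\bbR^2\setminus C$. Then $O$ contains the interior of a brick adjacent to $C$, which must be dark. A shortest segment from this brick to $E$ meets only dark bricks, and so does $E$. Hence $O$ contains a component of $E$ and meets $\omega$. So Lemma~\ref{l:patch} gives a closed walk in $C$ covering $\partial C$. These walks have total length at most $|\omega|+2\per(K')\le\beta Y^*+O(\eps Y_0)$.

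The robot stands on $G$, hence in a piece. It moves to the boundary of this piece, at cost $O(\eps\sqrt{A_0})$, and runs Algorithm {\tt Regions} for $K'$, with these walks in place of {\tt Sweep}. The circuits cost $P+O(\eps Y_0)$. There are at most $k+O(k_0)=O(k)$ surveys, and their discs lie in the pieces. By the proof of Lemma~\ref{l:pack}, they cost at most $c_1\eps\sqrt{A_0k}$.
\end{proof}

We set $\eps_0=\min\{1/4,1/(2c_1)\}$ and arrive at the main result.

\begin{theorem}\label{t:main}
Algorithm {\tt Explore} explores any terrain without prior knowledge, at cost at most
\begin{enumerate}
\item[(a)] $P+O(\sqrt{A(k+1)})$, if $r=\infty$;
\item[(b)] $\max\{A/2,P\}+O(\Delta)$, if $r=1$;
\item[(c)] $\beta Y+O(X+X^{1/5}Y^{4/5})$, for both values of $r$.
\end{enumerate}
\end{theorem}
\begin{proof}
{\bf Probes.} A failed probe multiplies $(X^*)^{1/5}(Y^*)^{4/5}$ by more than $2^{1/5}$. This quantity equals $\eps Y_0$ at the start of a probe, and it never exceeds $X^{1/5}Y^{4/5}$. So there are finitely many probes, of total cost $O(\eps Y_0)$. Here and below, $\eps,A_0,k_0,X_0,Y_0$ refer to the last probe.

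{\bf The base algorithm.} Let $L$ be the distance that it covers before it ends or is abandoned. Apart from surveys, it covers at most $P^*+O(A/r+\sqrt A)$, with $P^*$ taken at that time; for $r=1$ this uses $N\le A$.

Consider the moment just before its last survey, if there is one. Then $Y^*<\eps_0^{-5}X^*$, so $Y^*=O(\min\{X,Y\})$. Any two anchors on $\partial\cT$ lie in different islands. Indeed, they are separated by a cycle of $U$ or, if they lie in different pieces, by an entirely visited curve of $\partial K$. So at most $k^*+1$ anchors lie on $\partial\cT$. At most $h=O(A/r)$ anchors lie on $\partial K$, where $h=0$ if $r=\infty$. Thus at most $k^*+h$ surveys have been started, and by Lemma~\ref{l:pack} they cost $O(Y^*+A/r)$. The last survey costs $O(\sqrt A)$. Hence
\begin{equation}\label{e:base}
L\le P^*+O(A/r+\sqrt A+\min\{X,Y\}).
\end{equation}

{\bf Bound (c).} By (\ref{e:base}), $L=O(X)$. It remains to bound the final tour, if it is made. If $k\le8k_0$, then $c_1\eps\sqrt{A_0k}=O(\eps Y_0)$ and $Y^*\le Y$. If $k>8k_0$, then $k^*\le k/4$ at the end of the probe, so
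\[ \beta Y^*+c_1\eps\sqrt{A_0k}\le\beta Y/2+Y/2\le\beta Y. \]
In both cases Lemma~\ref{l:final} gives (c).

{\bf Bounds (a) and (b).} We have $Y_0\le Y$. If $r=1$, then $A_0\le X_0\le Y_0$, which gives $A_0\le k_0$ and $Y_0\le k_0\le k$. So the cost of the probes is absorbed in the remainders of (a) and (b). If no probe succeeds, we conclude by Theorems~\ref{t:unl} and \ref{t:lim}.

If a probe succeeds, then $k\ge1$ and $A=O(A_0)$. The terms $P^*$ and $A/r$ in (\ref{e:base}) are then $O(X_0)=O(Y)$. So $L=O(Y)$, and the total cost is $P+O(Y)$. This proves (a). For $r=1$ we also have $A=O(k)$, so $Y=O(\min\{k,Y\})=O(\Delta)$. This proves (b).
\end{proof}

Theorems~\ref{t:lowunl} and \ref{t:lowlim} match bounds (a) and (b). The next theorem matches the leading term of (c).

\begin{theorem}\label{t:lowbeta}
As $k\to\infty$, $W_r(A,P,k)\ge(\beta-o(1))\sqrt{Ak}$, uniformly over feasible triples.
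\end{theorem}
\begin{proof}
Let $t=\sqrt A\,k^{-1/4}$. The interior of $S$ contains $j=(1-o(1))\sqrt k$ squares of side $t$ with disjoint interiors. Let $Z$ contain, in each square, a scaled set attaining $\lambda(\lfloor k/j\rfloor)$, and complete $Z$ to $k$ points arbitrarily. By (\ref{e:copies}), every tour of $Z$ has length at least $(\beta-o(1))\sqrt{Ak}$. A curve in $S$ can be closed at cost at most $2\sqrt A$, so the claim follows from Lemma~\ref{l:lower}.
\end{proof}

If $\sqrt{A(k+1)}/P\to\infty$, then $k\to\infty$. Hence Theorem~\ref{t:main} and the three lower bounds give the following.

\begin{corollary}
Consider a sequence of feasible triples along which two of the quantities $A/(2r)$, $P$, $\beta\sqrt{A(k+1)}$ are negligible compared with the third. Then the worst-case cost of Algorithm {\tt Explore} and the optimal worst-case cost $W_r(A,P,k)$ with a map are both $1+o(1)$ times this third quantity.
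\end{corollary}

\begin{thebibliography}{99}

\bibitem{AKS} S. Albers, K. Kursawe and S. Schuierer, Exploring unknown environments with obstacles, Algorithmica 32 (2002), 123--143.

\bibitem{BCZ} J. Balig\'acs, C. Coester and M. Zbysi\'nski, Constant-competitive online graph exploration, arXiv:2612.00170 (2026).

\bibitem{BHH} J. Beardwood, J. H. Halton and J. M. Hammersley, The shortest path through many points, Proc. Cambridge Philos. Soc. 55 (1959), 299--327.

\bibitem{CCM} H. I. Choi, S. W. Choi and H. P. Moon, Mathematical theory of medial axis transform, Pacific J. Math. 181 (1997), 57--88.

\bibitem{CILP} J. Czyzowicz, D. Ilcinkas, A. Labourel and A. Pelc, Optimal exploration of terrains with obstacles, arXiv:1001.0639 (2010). Journal version: Worst-case optimal exploration of terrains with obstacles, Information and Computation 225 (2013), 16--28.

\bibitem{Few} L. Few, The shortest path and the shortest road through $n$ points, Mathematika 2 (1955), 141--144.

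\bibitem{GR} Y. Gabriely and E. Rimon, Competitive on-line coverage of grid environments by a mobile robot, Computational Geometry 24 (2003), 197--224.

\bibitem{IKKL} C. Icking, T. Kamphans, R. Klein and E. Langetepe, Exploring grid polygons online, arXiv:1012.5240 (2010).

\bibitem{KP} B. Kalyanasundaram and K. R. Pruhs, Constructing competitive tours from local information, Theoretical Computer Science 130 (1994), 125--138.

\bibitem{Karp} R. M. Karp, Probabilistic analysis of partitioning algorithms for the traveling-salesman problem in the plane, Mathematics of Operations Research 2 (1977), 209--224.

\bibitem{RSI} N. S. V. Rao, N. Stoltzfus and S. S. Iyengar, A ``retraction'' method for learned navigation in unknown terrains for a circular robot, IEEE Transactions on Robotics and Automation 7 (1991), 699--707.

\bibitem{SN} V. Srinivasan and L. R. Nackman, Voronoi diagram for multiply-connected polygonal domains I: Algorithm, IBM Journal of Research and Development 31 (1987), 361--372.

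\bibitem{SS} J. M. Steele and T. L. Snyder, Worst-case growth rates of some classical problems of combinatorial optimization, SIAM Journal on Computing 18 (1989), 278--287.

\end{thebibliography}
\end{document}
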